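\documentclass[amsmath,amssymb,11pt,a4paper]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vk}[1]{\langle #1\rangle_{\rm vK}}

\begin{document}

\title{The van Kampen system-size expansion at large order: divergence, resummation and the WKB extinction trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demographic noise eventually drives an isolated population to extinction. The fluctuations which precede this event are usually calculated from van Kampen's expansion in the inverse system size $1/N$, and the event itself from a WKB approximation. We show that the two methods are related exactly. For the stochastic logistic model, with litters of any size, the Borel transform of the van Kampen series for the inverse mean density is the inverse density along the WKB extinction trajectory. The series therefore diverges for every $N$. For single births, at all parameter values above threshold, its $k$th coefficient grows as $\Gamma(k+\frac12)S^{-k}$, where $S$ is the extinction action. The optimal order of truncation is $NS$. We find the error at this order, and show that the last term retained gives the extinction rate, including its prefactor. The growth law extends to arbitrary polynomial rates near threshold, but can fail for large litters. Finally, we solve a previously proposed moment closure exactly, and prove that it is accurate at each fixed order but does not converge.
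\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A population made up of finitely many individuals behaves differently on two time scales. For a long period it fluctuates around the stable fixed point of its rate equation. Then a rare run of deaths carries it to the absorbing state. A separate analytical method has grown up around each regime, and it is natural to ask whether the two are really independent.

Typical fluctuations are the domain of van Kampen's expansion in inverse powers of the system size $N$~\cite{vK}. Its first correction to the rate equation is the linear-noise approximation, and further terms have been worked out for both moments~\cite{GTS} and distributions~\cite{TG}. For logistic models N{\aa}sell has derived the first few terms of the leading cumulants without a closure assumption~\cite{Nasell17}. He has also found numerically that some approximations of a different kind have exponentially small errors~\cite{Nasell22}. The results on the expansion all concern a fixed order. To our knowledge its behaviour at large order has not been determined.

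Extinction is the domain of the WKB method, in which the extinction rate is of order $e^{-NS}$ and $S$ is the action of a Hamiltonian trajectory~\cite{EK}. Prefactors are found by matching to a boundary layer, in either real space~\cite{KS,AM} or momentum space~\cite{AMS}. Kessler and Shnerb also resummed a divergent series for the extinction rate of a particular model~\cite{KS}. For one-step processes the prefactor has been established rigorously~\cite{DSS,CCM}.

Cianci, Fanelli and McKane~\cite{CFM} compared the two methods on the stochastic logistic model. They closed the van Kampen equations at thirty moments, by a rule which they describe as heuristic, and found that both methods agreed well with simulations. They also suggested that the higher orders of the expansion can replace the boundary-layer solution. Their comparison is numerical. It leaves open whether the expansion converges, how accurate it can be made, and whether it has any mathematical relation to the WKB solution.

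Our aim is to answer these three questions. The guiding idea comes from quantum mechanics and asymptotic analysis, where tunnelling rates are known to control the late terms of perturbation theory~\cite{BW,Dingle}. In Section~\ref{model} we obtain the van Kampen series to all orders and identify its Borel transform with the WKB trajectory, Eq.~(\ref{borel}). In Section~\ref{late} we deduce the growth of its coefficients, Eqs.~(\ref{mk}) and (\ref{mkgen}). In Section~\ref{exact} we compare the series with the exact solution. This gives the error of optimal truncation, Eq.~(\ref{opt}), and a formula for the extinction rate in terms of a single van Kampen coefficient, Eq.~(\ref{least}). All the results are analytical, and the estimates needed to prove them are given in the Appendices.

\section{Model}
\label{model}

Let $n$ be the number of individuals and $x=n/N$ their density. The model of Ref.~\cite{CFM}, which we call the \emph{basic model}, has transition rates
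\be
T(n+1|n)=bn(1-x),\qquad T(n-1|n)=n(d+cx),
\label{basic}
\ee
with $b>d>0$ and $c\ge0$. The case $c=0$ is the SIS epidemic. It costs little to allow several offspring at a time, which destroys detailed balance. We therefore take
\be
T(n+j|n)=N\Omega_j(x),\qquad \Omega_j(x)=x(\alpha_j+\beta_jx),\qquad j=-1,1,2,\dots,m,
\label{quad}
\ee
and introduce
\be
A(s)=\sum_j\alpha_j(e^{-js}-1),\qquad B(s)=\sum_j\beta_j(e^{-js}-1).
\ee
We assume that $\alpha_j\geq0$, $\alpha_{-1}>0$, $r\equiv-A'(0)>0$, $B'(0)>0$, and $B(s)>0$ for $s>0$. The rates must also be non-negative on a state space, finite or infinite, which the process cannot leave. We refer to these as \emph{quadratic models}. Their rate equation is the logistic equation $\dot x=rx(1-x/x^*)$, with $x^*=r/B'(0)$. For the basic model $r=b-d$ and $x^*=(b-d)/(b+c)$.

The quasi-stationary distribution $P(n)$, $n\geq1$, is the normalized solution of the master equation which decays at a constant rate, the extinction rate $\theta=T(0|1)P(1)$. It is unique for the basic model, by the Perron--Frobenius theorem. On an infinite state space our results apply to any such distribution with a finite second moment. Averages over $P$ satisfy
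\be
\av{Lg}=-\theta\av{g},\qquad Lg(x)=N\sum_j\Omega_j(x)\left[g(x+j/N)-g(x)\right],
\label{qsd}
\ee
for bounded functions $g$ with $g(0)=0$. Throughout, the rate constants are fixed. The symbols $C$, $\eta$ and $O(\cdot)$ denote or involve positive constants which may depend on them, but not on $N$ or on the order $k$.

\subsection{The van Kampen system-size expansion}
\label{vKsec}

Put $x=x^*+\xi/\sqrt N$. The stationary moment equations of the expansion are
\be
\vk{L\xi^q}=0,\qquad q=1,2,\dots,\qquad \vk{1}=1,
\label{hier}
\ee
to be solved in formal powers of $N^{-1/2}$. Now
\be
L\xi^q=-qr\,\xi^q+\tfrac12q(q-1)\sum_jj^2\Omega_j(x^*)\,\xi^{q-2}+O(N^{-1/2}),
\ee
where the remainder is a polynomial in $\xi$ and $N^{-1/2}$. Induction on the power of $N^{-1/2}$, and then on $q$, shows that Eq.~(\ref{hier}) has exactly one formal solution. We write
\be
\vk{x}=\sum_{k\ge0}\frac{m_k}{N^k},\qquad \frac1{\vk x}=\sum_{k\ge0}\frac{y_k}{N^k},
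\label{series}
\ee
anticipating that only integer powers occur.

Every rate contains a factor of $x$, so $L=xL_1$, where $L_1$ has linear rates. This is the time change used by Lambert for logistic branching processes~\cite{Lambert}. The operator $L_1$ maps $x^q$ to $-qB'(0)x^q$ plus terms of lower degree. There is thus a unique linear functional $\E$ on polynomials such that $\E[1]=1$ and $\E[L_1g]=0$ for all $g$. Since
\be
L_1e^{-sn}=N\left[A(s)+xB(s)\right]e^{-sn},
\ee
the power series $M(s)=\E[e^{-sn}]$ satisfies $NAM=BM'$. Hence
\be
\E[e^{-sn}]=e^{-N\varphi(s)},\qquad \varphi(s)=\int_0^sX(u)\,\dd u,\qquad X(s)=-\frac{A(s)}{B(s)},
\label{M}
\ee
with $X(0)=x^*$. The first $q$ equations in (\ref{hier}) are equivalent to
\be
\vk{xg}=\vk{x}\,\E[g]
\label{bias}
\ee
for all polynomials $g$ of degree at most $q$. Every moment is therefore the mean multiplied by a polynomial in $1/N$, and only the mean remains to be found.

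To find it we define
\be
e_i=\E\left[(1-x/x^*)^i\right],\qquad\text{so that}\qquad
\sum_{i\geq0}e_i\frac{(Nx^*s)^i}{i!}=e^{N[x^*s-\varphi(s)]}.
\label{ei}
\ee
As $x^*s-\varphi(s)=O(s^2)$, each $e_i$ is a polynomial in $1/N$ of size $O(N^{-\lceil i/2\rceil})$. Choosing $g=\sum_{i\le q}(1-x/x^*)^i$ in Eq.~(\ref{bias}) gives
\be
\vk x\sum_{i=0}^qe_i=x^*\left[1-\vk{(1-x/x^*)^{q+1}}\right].
\label{geom}
\ee
The last average is of order $N^{-(q+1)/2}$, so $1/\vk x=\sum_ie_i/x^*$ as a formal series. The same series results if Eq.~(\ref{ei}) is multiplied by $Ne^{-Nx^*s}$ and integrated term by term over $s>0$. But that operation is Laplace's method for an integral dominated by its end point. We conclude that, for small fixed $\delta>0$,
\be
N\int_0^\delta e^{-N\varphi(s)}\,\dd s\sim\sum_{k\geq0}\frac{y_k}{N^k}\qquad(N\to\infty).
\label{laplace}
\ee
For the basic model $\E$ is formally a shifted binomial average, and the series is of the type known for inverse binomial moments~\cite{MW}.

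\subsection{The WKB expansion}
\label{WKBsec}

The ansatz $P\propto e^{-NV(x)}$ leads to the equation $H(x,V'(x))=0$, where
\be
H(x,p)=\sum_j\Omega_j(x)(e^{jp}-1)=x\left[A(-p)+xB(-p)\right].
\ee
Apart from $x=0$ and $p=0$, the zero-energy curve is $x=X(s)$, $p=-s$. So the function $X$, which arose above from the moment equations, is the WKB extinction trajectory.

The function $A$ is strictly convex and has a single positive zero $s_e$. Thus $X$ is positive on $[0,s_e)$, negative beyond $s_e$, and bounded away from zero at infinity, so that $\varphi(s)\to-\infty$. The action in the momentum representation is $\varphi=V+sx$. It increases along the trajectory, from zero at the fixed point to the extinction action
\be
S=\varphi(s_e)=V(0)-V(x^*),
\ee
where we have set $V(x^*)=0$. We shall also need
\be
\kappa=-X'(s_e)>0,\qquad r_e=A'(s_e)=\kappa B(s_e).
\ee
For the basic model
\be
X(s)=\frac{b-de^s}{b+ce^s},\qquad \kappa=\frac d{c+d},\qquad r_e=r,\qquad
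S=-\ln(1-x^*)-\frac dc\ln\left(1+\frac{cx^*}d\right),
\ee
with the obvious limit when $c=0$.

Let us use the action $t=\varphi(s)\in[0,S)$ to parametrize the trajectory, and denote the inverse density by $y(t)=1/X(s(t))$. Then $\dd s=y\,\dd t$, and the integral in Eq.~(\ref{laplace}) becomes $N\int e^{-Nt}y(t)\,\dd t$. Watson's lemma gives $y_k=y^{(k)}(0)$, that is,
\be
\boxed{\ \sum_{k\geq0}y_k\frac{t^k}{k!}=y(t).\ }
\label{borel}
\ee
This is the connection between the two methods. \emph{For every quadratic model, the Borel transform of the van Kampen series for $1/\av x$ is the inverse density on the WKB extinction trajectory, as a function of the action.} Each of these objects determines the other.

\section{Large-order behaviour}
\label{late}

The population vanishes at the end of the trajectory. Since $S-\varphi\simeq\kappa(s_e-s)^2/2$ and $X\simeq\kappa(s_e-s)$, we have
\be
y(t)=\frac1{\sqrt{2\kappa(S-t)}}+\text{a function analytic in }\sqrt{S-t}
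\label{sing}
\ee
near $t=S$. The radius of convergence of the series (\ref{borel}) is therefore at most $S$, and $\limsup|y_k/k!|^{1/k}\geq1/S$. The second series in Eq.~(\ref{series}) thus has zero radius of convergence, and so does its reciprocal. \emph{The van Kampen expansion of the mean diverges for every $N$ and every quadratic model.}

To go further we must exclude other singularities. For the basic model $X'=-(1-X)(d+cX)/(c+d)$, which gives
\be
\frac{\dd y}{\dd t}=\frac{y(y-1)(dy+c)}{c+d},\qquad y(0)=\frac1{x^*}>1.
\label{ode}
\ee
Repeated differentiation generates every coefficient of the expansion. For instance, $m_1=-x^{*2}y_1=-b(c+d)/[(b-d)(b+c)]$. In Appendix~\ref{AppA} we use Eq.~(\ref{ode}) to show that $t=S$ is the only singularity in $|t|\leq S$, and deduce that, for all $b>d>0$ and $c\geq0$,
\be
m_k=-\frac{x^{*2}}{\sqrt{2\pi\kappa}}\,\frac{\Gamma(k+\frac12)}{S^{k+1/2}}\left[1+O\!\left(\frac1k\right)\right].
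\label{mk}
\ee
The coefficients $y_k$ obey the same formula without the factor $-x^{*2}$. In particular, $S=\lim_{k\to\infty}k\,m_k/m_{k+1}$.

This law does not depend on the model being solvable. Suppose that $\Omega_j(x)=xw_j(x)$, for any finite set of jumps $j$, where the $w_j$ are polynomials of bounded degree depending continuously on a parameter. Write $a(x)=\sum_jjw_j(x)$ for the per-capita growth rate. Suppose also that at a threshold value of the parameter
\be
a(0)=0,\qquad a'(0)<0,\qquad\sum_jj^2w_j(0)>0.
\label{thr}
\ee
We show in Appendix~\ref{AppB} that, for all parameter values in a fixed neighbourhood of the threshold for which $a(0)>0$,
\be
m_k=-\frac{x^{*2}K_0(s_e)}{\sqrt{2\pi\kappa}}\,\frac{\Gamma(k+\frac12)}{S^{k+1/2}}\left[1+O\!\left(\frac1k\right)\right].
\label{mkgen}
\ee
Here $s_e$, $S$ and $\kappa$ are defined from the zero-energy trajectory as before. The function $K_0$ is the WKB prefactor in momentum space, given by Eq.~(\ref{K0}), and equals one for quadratic models.

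The restriction to a neighbourhood of the threshold cannot simply be dropped. Take $\alpha_m=\alpha_{-1}=\beta_{-1}=1$, with all other coefficients zero, so that offspring come in litters of size $m$. Then
\be
X(s)=\sum_{j=1}^me^{-js}-1,\qquad x^*=m-1,\qquad S\geq\varphi(1)\geq\ln m-2.
\ee
As $m\to\infty$, $X(z/m)/m\to(1-e^{-z})/z$ locally uniformly. By Hurwitz's theorem $X$ has a complex zero $s_c$ with $ms_c\to2\pi i$. If the series (\ref{borel}) converges for $|t|<\rho$, then $s(t)=\int_0^ty$ satisfies $\varphi(s(t))=t$ in that disc. It is therefore one-to-one, and it omits the value $s_c$. Koebe's one-quarter theorem~\cite{Duren} gives $\rho\leq4x^*|s_c|$, which tends to $8\pi$. For large litters $\rho<S$, and the expansion diverges faster than the extinction action would suggest.

\section{Comparison with the exact solution}
\label{exact}

So far we have dealt with a formal series. We now return to the quadratic models and compare it with the true quasi-stationary distribution. Taking $g=1-e^{-sn}$ in Eq.~(\ref{qsd}), we find that $U(s)=\av{1-e^{-sn}}$ satisfies
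\be
\left(e^{N\varphi}U'\right)'=-N\theta\,e^{N\varphi}\frac UB,\qquad U(0)=0,\quad U(\infty)=1.
\label{SL}
\ee
This is the generating-function equation of the momentum-space method~\cite{AMS}, where it is treated by matching. In Appendix~\ref{AppC} we estimate its solution directly, and obtain for every quadratic model
\begin{align}
\theta&=r_ex^*\sqrt{\frac N{2\pi\kappa}}\,e^{-NS}\left[1+O\!\left(\frac1N\right)\right],\label{theta}\\
\av x&=\frac1{I_N}+\frac{x^*}r\,\theta\ln N+O(\theta),\qquad I_N=N\int_0^Se^{-Nt}y(t)\,\dd t.\label{mean}
\end{align}
Equation (\ref{theta}) is the familiar extinction rate~\cite{DSS,AM,CCM}. Equation (\ref{mean}) says that the divergent series, Borel summed up to the singularity at $S$, gives the true mean with an exponentially small error, whose leading term is explicit. Watson's lemma then shows that truncation at any fixed order $k$ leaves an error $O(N^{-k-1})$.

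Suppose now that Eq.~(\ref{mk}) holds. This is the case for the basic model at all parameter values, and for the other quadratic models near threshold. The late terms $m_kN^{-k}$ then decrease in size until $k$ is close to $k_*=\lfloor NS\rfloor$, and grow afterwards. In Appendix~\ref{AppD} we prove that
\be
\boxed{\ \av x-\sum_{k=0}^{k_*}\frac{m_k}{N^k}=\frac{x^*}r\,\theta\ln N+O(\theta),\ }
\label{opt}
\ee
and that, for any fixed $\nu>0$ different from $S$,
\be
\lim_{N\to\infty}\frac1N\ln\bigg|\av x-\sum_{k\leq\nu N}\frac{m_k}{N^k}\bigg|=\nu\ln\frac\nu{eS}.
\label{rate}
\ee
The right-hand side of Eq.~(\ref{rate}) exceeds $-S$, so $\nu=S$ is the optimal choice. The error is exponentially small for $\nu<eS$ and exponentially large for $\nu>eS$. For the parameters used in Ref.~\cite{CFM}, namely $b=0.3$, $c=0.5$, $d=0.2$ and $N=1000$, we have $NS\simeq24.8$. The orders considered there are well below the optimal one.

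Stirling's formula applied to Eq.~(\ref{mk}) gives
\be
|m_{k_*}|N^{-k_*}=\frac{x^{*2}e^{-NS}}{\sqrt{\kappa S}}\left[1+O(1/N)\right].
\ee
Comparison with Eq.~(\ref{theta}) yields
\be
\boxed{\ \theta=\frac{r_e}{x^*}\sqrt{\frac{k_*}{2\pi}}\;\frac{|m_{k_*}|}{N^{k_*}}\left[1+O\!\left(\frac1N\right)\right].\ }
\label{least}
\ee
The extinction rate, prefactor included, can thus be read off from an expansion about the \emph{non-extinct} fixed point. Equations (\ref{opt}) and (\ref{least}) also show that the usual rule of thumb, which equates the error with the smallest term, underestimates it by a factor of order $\sqrt N\ln N$.

The same relation holds for one-step processes with polynomial rates near threshold. Write $w_\pm$ for $w_{\pm1}$, so that $V'=\ln(w_-/w_+)$ and $r=w_+(0)-w_-(0)$. Assume that $w_\pm$ are positive and non-decreasing, that $w_-/w_+$ increases to infinity, and that the regularity conditions in Section~2 of Ref.~\cite{CCM} hold. Theorem~3.2 of that paper states that
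\be
\theta=\frac{r\,x^*w_+(x^*)}{\sqrt{w_+(0)w_-(0)}}\sqrt{\frac{NV''(x^*)}{2\pi}}\,e^{-NS}\,[1+o(1)].
\ee
Combining this with Eqs.~(\ref{mkgen}) and (\ref{K0one}) gives Eq.~(\ref{least}) once more, with $r_e=r$ and a relative error $o(1)$.

We turn next to the closure of Ref.~\cite{CFM}. It keeps the first $q$ equations in (\ref{hier}) and drops the moment of order $q+1$. We consider it for quadratic models, with no further truncation in powers of $N^{-1/2}$. Equation (\ref{geom}) solves it exactly, giving the mean
\be
\bar x_q=x^*\Big/\sum_{i=0}^qe_i,
\ee
and the other moments follow from Eq.~(\ref{bias}). The estimate for $e_i$ and Eq.~(\ref{mean}) show that $\av x-\bar x_q=O(N^{-\lceil(q+1)/2\rceil})$ at fixed $q$, which justifies the closure. Thirty moments, for example, reproduce $m_0,\dots,m_{15}$.

The limit $q\to\infty$ at fixed $N$ is another matter. If the $e_i$ were bounded, Eq.~(\ref{ei}) would hold for all $s>0$ by analytic continuation, and would imply that $e^{-N\varphi(s)}$ is bounded. This contradicts $\varphi\to-\infty$. Hence the increments of $1/\bar x_q$ are unbounded, and $\bar x_q$ does not converge to the true mean, or to any non-zero limit.

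Finally we consider the neighbourhood of the absorbing state. By Eqs.~(\ref{M}) and (\ref{bias}), the van Kampen expansion taken to all orders gives $e^{-N\varphi(s)}$ for the ratio $\av{ne^{-sn}}/\av n$. The true result, from Appendix~\ref{AppC}, is
\be
\av{ne^{-sn}}=
\begin{cases}
\av n\,e^{-N\varphi(s)}\left[1+O(e^{-\eta N})\right],&0<s<s_e,\\[2pt]
\theta\,A(s)^{-1}\left[1+O(1/N)\right],&s>s_e,
\end{cases}
\label{tilt}
\ee
at fixed $s$. The second line is the boundary layer. For the basic model it is the generating function of the known solution $nP(n)=\theta[(b/d)^n-1]/r$~\cite{AM}. In this range the van Kampen expression is too large by an exponential factor. So higher orders do not replace the boundary-layer solution, although their late terms fix its amplitude through Eq.~(\ref{least}).

\section{Conclusion}
\label{conclude}

We have shown that, for stochastic logistic models, the van Kampen expansion and the WKB extinction trajectory carry the same information. One is obtained from the other by a Borel transformation. The vanishing of the population at the end of the trajectory is a singularity of the Borel transform, and it forces the expansion to diverge.

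The divergence is useful. For the basic model it tells us that the series should be stopped at order $NS$, it allows the error to be calculated, and it encodes the mean time to extinction. The growth law for the coefficients persists for general polynomial rates near threshold. The example of large litters shows that, far from threshold, a singularity other than the one due to extinction can take over.

Two questions remain. For rates of degree higher than two we have determined the late terms, but not the error of optimal truncation. Our arguments are also confined to a single species. With several species the WKB equation is not in general integrable, whereas the van Kampen coefficients still follow from linear algebra. An analogue of Eq.~(\ref{least}) would then provide a new way of calculating extinction times.

\appendix

\section{Late terms for the basic model}
\label{AppA}

The method is the one used for counting increasing trees~\cite{BFS}. Put $u=y-y(0)$. Since $y(0)>1$, Eq.~(\ref{ode}) reads $u'=Q(u)$, where $Q$ is a polynomial with positive coefficients. Hence all the $y_k$ are positive. As $y$ is analytic on $[0,S)$ and diverges at $S$, Pringsheim's theorem shows that the radius of convergence is $S$.

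Let $|\omega|=1$ and $\omega\ne1$. Since $y_1,y_2>0$, we have $|u(\omega S/2)|<u(S/2)$. So $|u(\omega S/2)|=u(t_0)$ for some $t_0\in[0,S/2)$. The Taylor coefficients of a solution of $u'=Q(u)$ are polynomials in its initial value, with non-negative coefficients. The series of $u$ about $\omega S/2$ is therefore dominated by its series about $t_0$, whose radius is $S-t_0>S/2$. It follows that $\omega S$ is a regular point.

The only singularity in $|t|\le S$ is thus (\ref{sing}), and Darboux's method~\cite{FS} gives
\be
y_k=\frac{g_k}{\sqrt{2\pi\kappa}}\left[1+O(1/k)\right],\qquad g_k=\frac{\Gamma(k+\frac12)}{S^{k+1/2}}.
\label{yk}
\ee

The passage to the reciprocal series is standard~\cite{Bender}. We have
\be
y_0m_k=-m_0y_k-\sum_{i=1}^{k-1}y_im_{k-i}.
\label{recip}
\ee
The sequence $g_k$ is log-convex. In the sum $\sum_{i=1}^{k-1}g_ig_{k-i}$ the two end terms are $O(g_k/k)$, and each of the others is at most $g_2g_{k-2}=O(g_k/k^2)$. Equation (\ref{recip}) then gives
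\be
\frac{|m_k|}{g_k}\leq C+\frac Ck\max_{i<k}\frac{|m_i|}{g_i},
\ee
so that $m_k=O(g_k)$. Substituting this back, $m_k=-x^{*2}y_k+O(g_k/k)$, which is Eq.~(\ref{mk}).

\section{Polynomial rates near threshold}
\label{AppB}

Define
\be
G(x,s)=\frac1s\sum_jw_j(x)(e^{-js}-1)=\sum_{l=0}^DG_l(s)x^l,
\ee
so that $H(x,-s)=xsG(x,s)$. At threshold, Eq.~(\ref{thr}) gives $G=0$, $G_x>0$ and $G_s>0$ at the origin. By the implicit function theorem, $G(X(s),s)=0$ has an analytic solution on a disc $|s|\leq2R$, on which $G_x$ and $X'$ are bounded away from zero. The radius and the bounds are uniform near threshold. When $a(0)>0$, the quantities $x^*=X(0)$, $s_e$ and $S$ are positive, and they tend to zero at threshold.

\emph{The formal solution.} Put $\epsilon=1/N$, and write $L=xL_1$ as before. The conditions $\E[L_1g]=0$ are now satisfied by $\E[e^{-sn}]=e^{-N\varphi}K$ if
\be
\sum_lG_l(s)\,(X-\epsilon\partial_s)^lK=0,\qquad K=\sum_{i\geq0}\epsilon^iK_i(s),\qquad K|_{s=0}=1.
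\label{Keq}
\ee
The term of order one vanishes. The term of order $\epsilon$ gives
\be
K_0(s)=\exp\left(-\frac12\int_0^s\frac{G_{xx}}{G_x}X'\,\dd u\right),
\label{K0}
\ee
where the derivatives of $G$ are evaluated on the trajectory. The higher $K_i$ are determined recursively below.

As before, $\E[(x-x^*)^i]=O(\epsilon^{\lceil i/2\rceil})$, so $\E$ can be applied to power series in $x-x^*$. The functional $f\mapsto\E[f/x]/\E[1/x]$ solves Eq.~(\ref{hier}). That solution is unique by the argument of Section~\ref{vKsec}, with $r$ replaced by $-x^*a'(x^*)>0$. Hence $1/\vk x=\E[1/x]$. The steps leading to Eq.~(\ref{borel}), applied to each $K_i$, now give
\be
y_k=\sum_{i=0}^k\frac{\dd^{k-i}}{\dd t^{k-i}}\Big[K_i(s(t))\,s'(t)\Big]_{t=0}.
\label{ygen}
\ee

\emph{A bound on $K_i$.} We use the classical method of majorants. Put $K_i=K_0f_i$, with $f_0=1$ and $f_i(0)=0$ for $i\geq1$. Equation (\ref{Keq}) takes the form
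\be
f_i'=\sum_{l=2}^{D}\mathcal D_lf_{i+1-l},
\ee
where terms with a negative index are absent. Each $\mathcal D_l$ is a differential operator of order at most $l$, whose coefficients are analytic and uniformly bounded on $|s|\leq2R$.

Write $f\ll\Phi$ if the Taylor coefficients of $\Phi$ dominate the moduli of those of $f$, and let $\Phi_i=i!\,(1-s/R)^{-i-1}$. Then
\be
\Phi_i'=\Phi_{i+1}/R,\qquad\Phi_i\ll\Phi_{i+1},\qquad(1-s/2R)^{-1}\Phi_i\ll2\Phi_i.
\ee
The last relation holds because the coefficients of $\Phi_i$ in powers of $s/R$ are non-decreasing. Consequently $f\ll\Phi_{i+1-l}$ implies $\int_0^s\mathcal D_lf\ll C\Phi_i$. By induction $f_i\ll\Lambda_0^i\Phi_i$ for some constant $\Lambda_0$. We conclude that $|K_i(s)|\leq C\Lambda^ii!$ for $|s|\leq R/2$, with $\Lambda=2\Lambda_0$ uniform near threshold.

\emph{Late terms.} Define $v$ by $S-\varphi(s)=v^2/2$, with $v$ of the same sign as $s-s_e$. The inverse function $s(v)$ is analytic on a disc $|v|\leq v_0$, with $v_0$ uniform near threshold, and maps it into $|s|\leq R/2$. We take the parameter close enough to threshold that $6S<v_0^2$ and $\Lambda S<1$.

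Put $F_i(v)=K_i(s(v))\,\dd s/\dd v$. Separating its odd and even parts, we find that the bracket in Eq.~(\ref{ygen}) is
\be
\frac{F_i\big(-\sqrt{2(S-t)}\big)}{\sqrt{2(S-t)}}=\frac{F_i(0)}{\sqrt{2(S-t)}}+F_i^{(1)}(t)+\sqrt{S-t}\,F_i^{(2)}(t).
\ee
The functions $F_i^{(1)}$ and $F_i^{(2)}$ are analytic and $O(\Lambda^ii!)$ on $|t|\leq2S$. By Cauchy's inequality, the $l$th derivative of this expression at $t=0$ is
\be
\frac{F_i(0)}{\sqrt{2\pi}}\,g_l+O\!\left(\frac{\Lambda^ii!\,g_l}{l+1}\right).
\ee
Now $\Gamma(l+\frac12)$ is comparable to $l!/\sqrt{l+1}$. Also, for $1\leq i\leq k$, we have $\binom ki\geq k/i$ and $(k+1)/(k-i+1)\leq i+1$. The terms with $i\geq1$ in Eq.~(\ref{ygen}) therefore sum to at most
\be
Cg_k\sum_{i=1}^k(\Lambda S)^i\,\frac{i!\,\Gamma(k-i+\frac12)}{\Gamma(k+\frac12)}\leq C\,\frac{g_k}k\sum_{i\geq1}i^{3/2}(\Lambda S)^i=O(g_k/k).
\ee
Since $F_0(0)=K_0(s_e)/\sqrt\kappa$, Eq.~(\ref{yk}) holds with the extra factor $K_0(s_e)$. The argument following Eq.~(\ref{recip}) then gives Eq.~(\ref{mkgen}).

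For a one-step process $G$ may be replaced by $w_-(x)-w_+(x)e^{-s}$, from which it differs by a function of $s$ alone. On the trajectory $s=-V'(X)$ and $G_x=w_-V''$. Differentiating $G=0$ gives $G_xX'=-w_+e^{-s}$, and hence $G_{xx}X'/G_x=\dd\ln(w_+G_x)/\dd s$. So $K_0$ is proportional to $(w_+w_-V'')^{-1/2}$. Using $\kappa=1/V''(0)$ and $w_+(x^*)=w_-(x^*)$, we obtain
\be
\frac{K_0(s_e)}{\sqrt\kappa}=\frac{w_+(x^*)\sqrt{V''(x^*)}}{\sqrt{w_+(0)w_-(0)}}.
\label{K0one}
\ee

\section{Estimates for the quasi-stationary distribution}
\label{AppC}

The limit $s\to0$ of Eq.~(\ref{SL}) gives $\av{x^2}/\av x=x^*+\theta/B'(0)$. Since $\theta\leq T(0|1)$ is bounded, so is $\av x$. It follows that
\be
1-e^{-s}\leq U(s)\leq\min(1,CNs).
\label{Ubound}
\ee
Moreover $U'(s)\leq\av ne^{-s}$ and $\varphi\le S$, so $e^{N\varphi}U'$ vanishes at infinity. Integrating Eq.~(\ref{SL}) from either end,
\be
e^{N\varphi(s)}U'(s)=\av n-N\theta\int_0^se^{N\varphi}\frac UB\,\dd u=N\theta\int_s^\infty e^{N\varphi}\frac UB\,\dd u.
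\label{two}
\ee
At $s=0$ this gives
\be
\av x=\theta J,\qquad J=\int_0^\infty e^{N\varphi}\frac UB\,\dd u.
\ee
By Eq.~(\ref{Ubound}), $J\geq\eta N^{-1/2}e^{NS}$, and so $\theta=O(\sqrt Ne^{-NS})$.

We now integrate $U'$ over $s>0$, using the first form in Eq.~(\ref{two}) for $s<s_e$ and the second for $s>s_e$. Interchanging the integrals gives the exact identity
\be
1=\av xI_N+\theta Z,\qquad Z=\int_0^\infty\frac{Uh}B\,\dd u,\qquad h(u)=Ne^{N\varphi(u)}\int_{s_e}^ue^{-N\varphi(s)}\,\dd s.
\label{ident}
\ee
Let $v$ be the variable defined by $S-\varphi=v^2/2$, as in Appendix~\ref{AppB}, and let $s_\pm$ correspond to $v=\pm\delta$ for a small fixed $\delta$. We estimate $h$ in three regions.

(i) On $[s_-,s_+]$ we have $\dd s/\dd v=\kappa^{-1/2}+O(v)$. Since $N\int_0^{|v|}z\,e^{N(z^2-v^2)/2}\,\dd z\leq1$, it follows that
\be
h=\kappa^{-1/2}h_0(v)+O(1),\qquad h_0(v)=N\int_0^ve^{N(z^2-v^2)/2}\,\dd z.
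\ee
The function $h_0$ is odd, and $|h_0|\leq\min(N|v|,2/|v|)$.

(ii) On $[0,s_-]$, $X$ is bounded away from zero. Integration by parts gives $h=-1/X+O(1/N)$ uniformly, so that $h/B=1/A+O(1/(NB))$.

(iii) On $[s_+,\infty)$, the functions $h$, $A$ and $A'$ are positive. From $h'=N(1+Xh)$ we get $h/B=(1-h'/N)/A$. Integration by parts then gives
\be
\int_{s_+}^\infty\frac hB\,\dd u\leq\int_{s_+}^\infty\frac{\dd u}A+\frac{h(s_+)}{NA(s_+)}=O(1).
\ee

These estimates and Eq.~(\ref{Ubound}) show that $\int_0^\infty U|h|/B\,\dd u=O(\ln N)$. Equation (\ref{ident}) and Watson's lemma therefore give $\av x=x^*+O(1/N)$.

Next choose $\eta<S/s_e$ such that $\varphi(s)\geq\eta s$ on $[0,s_e]$. For $s$ in this interval, Eq.~(\ref{two}) gives
\be
1-U(s)\leq\av n\int_s^{s_e}e^{-N\varphi}\,\dd u+O(\theta\ln N)\leq Ce^{-\eta Ns}.
\label{Ulow}
\ee
Since $U$ is increasing, $1-U$ is exponentially small for all $s\geq s_-$.

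We can now evaluate $Z$. In region (i), $(U/B)\,\dd s/\dd v$ is a constant plus $O(|v|)$ plus an exponentially small term. As $h_0$ is odd and $vh_0$ is bounded, this region contributes $O(1)$. So does region (iii). In region (ii) the error term contributes $O(N^{-1}\ln N)$, and $1/A(u)=-1/(ru)+O(1)$. By Eqs.~(\ref{Ubound}) and (\ref{Ulow}), $\int_0^{s_-}U\,\dd u/u=\ln N+O(1)$. Hence
\be
Z=-\frac{\ln N}r+O(1).
\ee
Substituting into Eq.~(\ref{ident}), and using $1/I_N=x^*+O(1/N)$, we obtain Eq.~(\ref{mean}).

The parts of $J$ outside $[s_-,s_+]$ are exponentially smaller than $e^{NS}$. Below $s_-$ this follows from $U/B\leq CN$. Above $s_+$ it follows from $1/B=-\varphi'/A$, which bounds the integral by $e^{N\varphi(s_+)}/[NA(s_+)]$. Laplace's method then gives
\be
J=\sqrt{\frac{2\pi}{N\kappa}}\,\frac{e^{NS}}{B(s_e)}\left[1+O(1/N)\right],
\ee
and $\theta=\av x/J$ is Eq.~(\ref{theta}).

Finally, $U'(s)=\av{ne^{-sn}}$. For fixed $s<s_e$ the integral term in the first form of Eq.~(\ref{two}) is exponentially small. For fixed $s>s_e$ we put $1/B=-\varphi'/A$ in the second form and integrate by parts. This gives the two lines of Eq.~(\ref{tilt}).

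\section{Optimal truncation}
\label{AppD}

Put $\lambda=NS$ and $\tau_k=\Gamma(k+\frac12)\lambda^{-k}$. Note that $\theta$ is of exact order $\sqrt\lambda e^{-\lambda}$. By Eq.~(\ref{yk}),
\be
y_kN^{-k}=\gamma\tau_k\left[1+O\big(1/(k+1)\big)\right],\qquad\gamma=(2\pi\kappa S)^{-1/2}.
\ee
The series (\ref{borel}) converges on $[0,S)$ and its terms are eventually positive, so it can be integrated term by term in $I_N$. With the Poisson weights $p_i=e^{-\lambda}\lambda^i/i!$, this gives
\be
I_N-\sum_{k\leq k_*}\frac{y_k}{N^k}=\sum_{k\geq0}\frac{y_k}{N^k}\,\omega_k,\qquad
\omega_k=\begin{cases}-\sum_{i\leq k}p_i,&k\leq k_*,\\[2pt]\sum_{i>k}p_i,&k>k_*.\end{cases}
\label{rem}
\ee

The Poisson weights are log-concave, so $|\omega_k|/p_k\leq1/p_{k_*}=O(\sqrt\lambda)$. Also $\tau_kp_k\leq Ce^{-\lambda}(k+1)^{-1/2}$. Replacing $y_kN^{-k}$ by $\gamma\tau_k$ on the right of Eq.~(\ref{rem}) therefore causes an error of at most $C\sqrt\lambda e^{-\lambda}\sum_k(k+1)^{-3/2}=O(\theta)$.

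What remains is $\gamma$ times the same remainder for the function $\sqrt\pi(1-t/S)^{-1/2}$. Its Laplace integral is a multiple of Dawson's integral, which is the Hilbert transform of a Gaussian:
\be
\sqrt\pi\,\lambda\int_0^1\frac{e^{-\lambda u}}{\sqrt{1-u}}\,\dd u=\sqrt\lambda\;\mathrm{P.V.}\!\int_0^\infty\frac{e^{-\lambda u}u^{-1/2}}{1-u}\,\dd u.
\ee
Subtracting the first $k_*+1$ terms of the geometric series for $1/(1-u)$ gives
\be
\sum_{k\geq0}\tau_k\omega_k=\sqrt\lambda\;\mathrm{P.V.}\!\int_0^\infty\frac{e^{-\lambda u}u^{k_*+1/2}}{1-u}\,\dd u.
\ee
The principal value is the real part of the integral along a path which avoids $u=1$ by a semicircle of radius $\lambda^{-1/2}$. On the semicircle the numerator is $O(e^{-\lambda})$, so this part contributes $O(e^{-\lambda})$. On the rest of the path $|1-u|^{-1}\leq\sqrt\lambda$, while the numerator integrates to $O(\lambda^{-1/2}e^{-\lambda})$ by Stirling's formula. Hence $\sum_{k\leq k_*}y_kN^{-k}=I_N+O(\theta)$.

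To pass to the reciprocal, we multiply the two series in Eq.~(\ref{series}) after truncating both at $k_*$. The product differs from one by terms with $i,j\leq k_*$ and $i+j=k_*+l$, where $1\leq l\leq k_*$. By log-convexity each of these is at most $C\tau_i\tau_j\leq C\tau_{k_*}\tau_l$. The $\tau_l$ decrease for $l\le k_*$, so the total is at most
\be
Ck_*\tau_{k_*}(\tau_1+k_*\tau_2)=O(e^{-\lambda}).
\ee
Thus $\sum_{k\leq k_*}m_kN^{-k}=1/I_N+O(\theta)$. Together with Eq.~(\ref{mean}), this proves Eq.~(\ref{opt}).

If the series is stopped at order $\lfloor\nu N\rfloor$ instead, the error changes by the terms lying between that order and $k_*$. For large $N$ these have the same sign, and there are $O(N)$ of them. By Eq.~(\ref{mk}) and Stirling's formula, the largest has size $\exp[N\nu\ln(\nu/eS)+O(\ln N)]$. For $\nu\neq S$ this is exponentially larger than $\theta\ln N$, which proves Eq.~(\ref{rate}).

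\end{document}
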